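# The transport formula for Palm pairs by orbit averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gentner and Last proved a transport formula, a characterization of Palm pairs and a mass-transport principle for proper group actions that need be neither transitive nor unimodular. We give short proofs of all three results in their full generality. The proofs rest on one application of Tonelli's theorem: an invariant measure gives the same integral to any two functions that have the same integrals over orbits. The inversion kernel that appears in the statements is constructed explicitly, as a limit of uniform distributions on compact sets. No disintegration theorem is used.

## 1. Introduction

### Known results

The characterization of Palm measures on Abelian groups is due to Mecke [Me], and the exchange formula to Neveu [Ne]. Last and Thorisson [LT] extended the exchange formula to a transport formula. Rother and Zähle [RZ] and Last [La] treated homogeneous spaces. The mass-transport principle was developed for percolation in [Hä, BLPS, BS].

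Gentner and Last [GL] extended these results to measurably proper actions of a locally compact second countable group on a Borel space. Their main results are the transport formula (Theorem 4.1), the characterization of Palm pairs (Theorem 5.2) and the mass-transport principle (Theorem 6.3). Their proofs depend on an inversion kernel $\kappa$ (Theorem 2.1).

Kallenberg developed the theory independently by skew factorization [K11], and it is presented in his book [K17, Chapter 7]. Gentner's thesis [Ge] gives another account. To my knowledge, these treatments also obtain $\kappa$ from an invariant disintegration theorem, and prove a factorization or refined Campbell theorem before reaching the exchange formula. The detailed comparison below is with [GL].

### What is new

The contribution is a proof that needs neither of those two stages. It has two new steps.

1. Each side of the transport formula is written, directly from the definitions, as an integral against one invariant measure. The two integrands have the same orbit integral, which proves the formula. The same computation gives a converse, and the converse gives the characterization of Palm pairs.
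2. Properness yields an explicit invariant metric. The kernel $\kappa_{s,t}$ is the limit of the uniform distributions on $\{g:d(gs,t)\le 1/n\}$. These are exactly equivariant, so there are no exceptional null sets to repair.

| Result | Proof in [GL] | Proof here |
|---|---|---|
| Inversion kernel | Disintegration with a parameter, jointly measurable densities, and regularization from almost everywhere to exact invariance | An explicit limit (§4) |
| Transport formula | Decomposition of invariant measures, the refined Campbell theorem applied twice, and a chain of fourfold integrals | Comparison of two orbit integrals (§5) |
| Mass transport | The transport formula, with invariant Palm pairs or invariant disintegrations | Tonelli's theorem (§3) |
| Characterization | A separate Haar measure computation, then reconstruction of the underlying measure | The converse transport formula, then the same reconstruction (§6) |

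We use basic measure theory, standard properties of Haar measure, and weak compactness of the probability measures on a compact metric space. The only other input is that a map between standard Borel spaces with Borel graph is Borel [Ke, Theorem 14.12]. It serves only to show that the given orbit selector is measurable, a point at which [GL] uses the projection theorem.

### Borrowed ideas

Averaging against a cutoff function, as in Lemma 5, is classical; see [Bo, Chapter VII, §2] and [K07, Theorem 2.4]. We include the one-line proof. Palm identities are derived from mass transport in other settings in [Kh] and [ABC]. Embedding a Borel $G$-space in a space of functions on $G$ is an idea of Varadarajan [Va]. Compactness of the stabilizers, which comes out of §4, is known by other arguments; compare [Fü, AP]. The reconstruction in §6 follows Mecke's inversion formula and [GL, Proposition 5.1].

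## 2. Setting and statements

Let $G$ be a locally compact second countable Hausdorff group, with left Haar measure $\lambda(dg)=dg$ and modular function $\Delta$. Thus
$$
\int\varphi(gh)\,dg=\Delta(h)^{-1}\int\varphi(g)\,dg,
\qquad
\int\varphi(g^{-1})\,dg=\int\varphi(g)\Delta(g)^{-1}\,dg .
$$
The group acts measurably on a standard Borel space $S$ and on an arbitrary measurable space $\Omega$. It acts diagonally on products, in particular on
$$
X=\Omega\times S\times S,\qquad\text{whose points we write as } x=(\omega,s,t).
$$
Test functions are measurable with values in $[0,\infty]$. We write $M[F]=\int F\,dM$, and $gM$ for the image of a measure $M$ under $g$. A kernel $K$ is *invariant* if $K_{gy}=gK_y$ for all $g,y$.

As in [GL], kernels have $\sigma$-finite values, and integrating a jointly measurable function against a kernel is understood to give a measurable function of the remaining variables. This is automatic for countable sums of finite kernels. Every measure on $X$ to which we apply Tonelli's theorem is either $\sigma$-finite or *iterated*, meaning that it is built from a $\sigma$-finite measure and kernels. In the second case we apply the theorem one integration at a time.

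### Orbit integrals and properness

The *orbit integral* of a function $F$ on a $G$-space is
$$
\bar F(y)=\int F(gy)\,dg .
\qquad\text{It satisfies}\qquad
\bar F(hy)=\Delta(h)^{-1}\bar F(y). \tag{1}
$$
If $H$ is invariant, then $\overline{HF}=H\bar F$. For functions on $S$, the notation of [GL] is $\mu_s u=\bar u(s)$, where $\mu_s$ is the image of $\lambda$ under $g\mapsto gs$.

We assume that the action on $S$ is *proper*: there is a measurable $k:S\to(0,\infty)$ with $\bar k<\infty$ everywhere. We fix such a $k$.

In [GL], properness is defined by the existence of a measurable partition $(B_n)$ with $\mu_s(B_n)<\infty$ for all $s,n$. This implies our assumption. Indeed, let $m(s)$ be the first nonzero term of the sequence $\mu_s(B_n)$. The functions $r_n(s)=\mu_s(B_n)/m(s)$ are invariant by (1), so $k=\sum_{n\ge1}2^{-n}\mathbf 1_{B_n}/(1+r_n)$ satisfies $\bar k\le m$.

As in [GL], fix a measurable set $O\subset S$ that meets each orbit exactly once, and let $\beta(s)$ be the point of $O\cap Gs$. Put $G_{s,t}=\{g:gs=t\}$.

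**Proposition 1 (inversion kernel).** *There is a kernel $\kappa$ from $S\times S$ to $G$ such that $\kappa_{s,gt}=g\kappa_{s,t}$ for all $g,s,t$, and $\kappa_{s,t}$ is a probability measure on $G_{s,t}$ whenever $t\in Gs$. These properties determine $\kappa_{s,t}$ for $t\in Gs$, and*
$$
\iint f(t,g)\,\kappa_{s,t}(dg)\,\mu_s(dt)=\int f(gs,g)\,dg \tag{2}
$$
*for all $s$ and $f$. Moreover, $\beta$ is measurable.*

Set
$$
\kappa_s=\kappa_{\beta(s),s},\qquad
\Delta^*(s)=\frac{\bar k(s)}{\bar k(\beta(s))},\qquad
w(s)=\frac{k(s)}{\bar k(\beta(s))}.
$$
By (1) and Proposition 1,
$$
\bar w=\Delta^*,\qquad \Delta^*(gs)=\Delta(g)^{-1}\Delta^*(s),\qquad \kappa_{gs}=g\kappa_s, \tag{3}
$$
$$
a\beta(s)=s\quad\text{and}\quad\Delta(a)^{-1}=\Delta^*(s)\qquad\text{for $\kappa_s$-almost every }a. \tag{4}
$$
For an invariant measure $\nu$ on $S$, let $\nu^*$ be the image of $w(s)\,\nu(ds)$ under $\beta$. It is carried by $O$. These are the $\Delta^*$ and $\nu^*$ of [GL].

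### The three theorems

An *invariant pair* $(\nu,Q)$ consists of an invariant $\sigma$-finite measure $\nu$ on $S$ and an invariant kernel $Q$ from $S$ to $\Omega$. Let $\mathbb P$ be an invariant $\sigma$-finite measure on $\Omega$, and let $\xi$ be an invariant kernel from $\Omega$ to $S$, such as an invariant random measure. The pair is a *Palm pair* of $\xi$ under $\mathbb P$ if
$$
Q_s(d\omega)\,\nu(ds)=\xi(\omega,ds)\,\mathbb P(d\omega).
$$
Given two such kernels $\xi,\eta$ and invariant kernels $\gamma,\delta$ from $\Omega\times S$ to $S$, the *balance condition* is
$$
\gamma(\omega,s,dt)\,\xi(\omega,ds)=\delta(\omega,t,ds)\,\eta(\omega,dt)
\qquad\text{for $\mathbb P$-almost every }\omega. \tag{B}
$$

**Theorem 2 (transport formula and its converse).** *Let $(\nu,Q)$ and $(\nu',Q')$ be invariant pairs, and let $\gamma,\delta$ be invariant kernels from $\Omega\times S$ to $S$. Define invariant measures on $X$ by*
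$$
M(dx)=\gamma(\omega,s,dt)\,Q_s(d\omega)\,\nu(ds),\qquad
M'(dx)=\delta(\omega,t,ds)\,Q'_t(d\omega)\,\nu'(dt).
$$
*The following are equivalent.*

(a) $M=M'$.

(b) *For every $f$ on $\Omega\times G\times S\times S$,*
$$
\begin{aligned}
&\iiiint f(g^{-1}\omega,g^{-1},b,\beta(s))\,\Delta^*(s)\,\kappa_s(dg)\,\delta(\omega,b,ds)\,Q'_b(d\omega)\,(\nu')^*(db)\\
&\qquad=\iiiint f(\omega,g,\beta(t),b)\,\kappa_t(dg)\,\gamma(\omega,b,dt)\,Q_b(d\omega)\,\nu^*(db).
\end{aligned}\tag{T}
$$

(c) *Equation* (T) *holds for every $f$ of the form $f(\omega,g,b',b)=f_0(\omega,gb',b)$.*

If the two pairs are Palm pairs of $\xi$ and $\eta$ and (B) holds, then integrating (B) against $\mathbb P$ gives (a). Thus (a)$\Rightarrow$(b) contains [GL, Theorem 4.1].

**Theorem 3 (characterization of Palm pairs; [GL, Theorem 5.2]).** *Let $\xi$ be an invariant kernel from $\Omega$ to $S$. Suppose that $\xi(\omega,B_i)<\infty$ for all $\omega,i$, for some measurable partition $(B_i)$ of $S$. Let $(\nu,Q)$ be an invariant pair, and put $C(d\omega,ds)=Q_s(d\omega)\nu(ds)$.*

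*Then $(\nu,Q)$ is a Palm pair of $\xi$ under some invariant $\sigma$-finite measure if and only if $C$ is $\sigma$-finite, $Q_s(\xi=0)=0$ for $\nu$-almost every $s$, and for every $f_0$ on $X$,*
$$
\begin{aligned}
&\iiiint f_0(g^{-1}\omega,g^{-1}b,\beta(s))\,\Delta^*(s)\,\kappa_s(dg)\,\xi(\omega,ds)\,Q_b(d\omega)\,\nu^*(db)\\
&\qquad=\iiint f_0(\omega,t,b)\,\xi(\omega,dt)\,Q_b(d\omega)\,\nu^*(db).
\end{aligned}\tag{5}
$$

**Theorem 4 (mass transport).** *Let $M$ be an invariant measure on $X$ that is $\sigma$-finite or iterated. Let $u$ be a function on $S$, and let $D$ be an invariant function on $S\times S$ with $D(s,t)\bar u(s)=\bar u(t)$ for all $s,t$. Then, for every invariant $H$ on $X$,*
$$
M[D(s,t)\,u(s)\,H]=M[u(t)\,H]. \tag{6}
$$

To recover [GL, Theorem 6.3], assume (B) and let $B\subset S$ be a measurable set with $\mu_b(B)$ independent of $b\in O$. By (1), $\overline{\mathbf 1_B}$ is a constant multiple of $\Delta^*$. We may therefore take
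$$
u=\mathbf 1_B,\qquad D(s,t)=\tilde\Delta(s,t):=\frac{\Delta^*(t)}{\Delta^*(s)},\qquad
M(dx)=\gamma(\omega,s,dt)\,\xi(\omega,ds)\,\mathbb P(d\omega).
$$
Then (6) reads
$$
\mathbb E_{\mathbb P}\iint\tilde\Delta(s,t)\mathbf 1_B(s)H(\cdot,s,t)\,\gamma(s,dt)\,\xi(ds)
=\mathbb E_{\mathbb P}\iint\mathbf 1_B(t)H(\cdot,s,t)\,\delta(t,ds)\,\eta(dt).
$$
This derivation does not require Palm pairs to exist. Taking $\Omega$ to be a point in Theorem 4 gives the deterministic versions [GL, Theorems 6.1 and 6.8]. For the latter, take $D(s,t)=\bar v(t)/\bar v(s)$, where $\bar u/\bar v$ is constant.

## 3. Averaging, and the proof of Theorem 4

Put $c=k/\bar k=w/\Delta^*$. By the inversion formula for Haar measure and (1),
$$
\int c(g^{-1}s)\,dg=\int\frac{k(gs)}{\bar k(gs)\,\Delta(g)}\,dg=\int\frac{k(gs)}{\bar k(s)}\,dg=1,\qquad s\in S. \tag{7}
$$

**Lemma 5.** *Let $M$ be an invariant measure on $X$ that is $\sigma$-finite or iterated. Then*
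$$
M[F]=M[c(s)\bar F]=M[c(t)\bar F]
$$
*for every $F$. In particular, functions with the same orbit integral have the same $M$-integral.*

*Proof.* By (7), Tonelli's theorem and invariance,
$$
M[F]=\int M[c(g^{-1}s)F(x)]\,dg=\int M[c(s)F(gx)]\,dg=M[c(s)\bar F].
$$
The same computation works with $t$ in place of $s$. ∎

*Proof of Theorem 4.* Both integrands in (6) have orbit integral $\bar u(t)H$. Apply Lemma 5. ∎

## 4. Proof of Proposition 1

**An invariant metric.** Choose a measurable injection $\iota:S\to[0,1]$ and put $z(s)=c(s)\exp(i\,\iota(s))$. Since $c>0$, the map $z:S\to\mathbb C$ is injective. By (7), the function $z_s(g)=z(g^{-1}s)$ is a unit vector of $L^1(G)$. Define
$$
d(s,t)=\|z_s-z_t\|_1 .
$$
This is jointly measurable by Tonelli's theorem, and it is a metric because $z$ is injective. It is invariant because $z_{hs}=z_s(h^{-1}\,\cdot)$.

For fixed $s,t$, the function $g\mapsto d(gs,t)$ is continuous and exceeds $1$ outside a compact set. To see this, take $\varphi,\psi\in C_c(G)$ of $L^1$-norm one. The function $g\mapsto\|\varphi(g^{-1}\,\cdot)-\psi\|_1$ is continuous, and it equals $2$ outside the compact set $(\operatorname{supp}\psi)(\operatorname{supp}\varphi)^{-1}$. It differs from $d(gs,t)$ by at most $\|\varphi-z_s\|_1+\|\psi-z_t\|_1$, uniformly in $g$. This error can be made arbitrarily small.

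**The kernel.** It follows that the sets
$$
U_n(s,t)=\{g:d(gs,t)\le1/n\},\qquad n\ge1,
$$
are compact and decrease to $G_{s,t}$. Let $\kappa^n_{s,t}$ be the normalized restriction of $\lambda$ to $U_n(s,t)$, or zero if this set is null. By Tonelli's theorem, $\kappa^n$ is a kernel. Since $U_n(s,ht)=hU_n(s,t)$,
$$
\kappa^n_{s,ht}=h\kappa^n_{s,t}. \tag{8}
$$
We show that $\kappa^n_{s,t}$ converges weakly for all $s,t$.

- If $t\notin Gs$, the compact sets $U_n(s,t)$ are eventually empty, so the limit is zero.
- If $t=s$, the sets $U_n(s,s)$ are neighbourhoods of the identity. So the $\kappa^n_{s,s}$ are probability measures on the compact set $U_1(s,s)$. Every subsequential limit is carried by the compact group $G_{s,s}$, and is left invariant under it by (8). Every such limit is therefore the normalized Haar measure of $G_{s,s}$. By weak compactness, the whole sequence converges.
- If $t=hs$, then by (8) the sequence converges to the translate of that Haar measure. This is a probability measure on $hG_{s,s}=G_{s,t}$.

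Call the limit $\kappa_{s,t}$. For bounded continuous $\varphi$, the function $\kappa_{s,t}[\varphi]=\lim_n\kappa^n_{s,t}[\varphi]$ is measurable in $(s,t)$. By the monotone class theorem, $\kappa$ is a kernel. It inherits (8).

**The remaining assertions.** For any kernel with the two stated properties, $\kappa_{s,s}$ is a left invariant probability measure on $G_{s,s}$. Uniqueness of Haar measure then gives the uniqueness claim.

Applying (1) to $k$ shows that $\Delta=1$ on $G_{s,s}$. Hence the left side of (2) equals
$$
\iint f(gs,gh)\,\kappa_{s,s}(dh)\,dg=\iint f(ghs,gh)\,dg\,\kappa_{s,s}(dh)=\int f(gs,g)\,dg .
$$
(Identity (2) completes [GL, Theorem 2.1], but we shall not need it.)

Finally, the graph of $\beta$ is the measurable set $\{(s,b)\in S\times O:\kappa_{b,s}(G)=1\}$. So $\beta$ is measurable by the Borel graph theorem quoted in §1. ∎

## 5. Proof of Theorem 2

Define $N$ and $N'$ by the same formulas as $M$ and $M'$, with $\nu^*$ and $(\nu')^*$ in place of $\nu$ and $\nu'$. Thus $N$ is carried by $\{s\in O\}$ and $N'$ by $\{t\in O\}$. Equation (T) says that $N'[L]=N[R]$, where
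$$
\begin{aligned}
L(x)&=\Delta^*(s)\int f(g^{-1}\omega,g^{-1},\beta(t),\beta(s))\,\kappa_s(dg),\\
R(x)&=\int f(\omega,g,\beta(t),\beta(s))\,\kappa_t(dg).
\end{aligned}
$$

We first express $N$ through $M$. Fix $s$, and let $a$ satisfy $a\beta(s)=s$. Invariance of $Q$ and $\gamma$ gives
$$
\iint F(\omega,\beta(s),t)\,\gamma(\omega,\beta(s),dt)\,Q_{\beta(s)}(d\omega)
=\iint F(a^{-1}x)\,\gamma(\omega,s,dt)\,Q_s(d\omega).
$$
Integrate this against $\kappa_s(da)\,w(s)\,\nu(ds)$. By the definition of $\nu^*$, we obtain the first of the following identities. The second is proved in the same way.
$$
N[F]=M\Big[w(s)\int F(a^{-1}x)\,\kappa_s(da)\Big],\qquad
N'[F]=M'\Big[w(t)\int F(h^{-1}x)\,\kappa_t(dh)\Big]. \tag{9}
$$

**(a)$\Rightarrow$(b).** Put
$$
H(x)=\iint f(a^{-1}\omega,\,a^{-1}h,\,\beta(t),\,\beta(s))\,\kappa_s(da)\,\kappa_t(dh).
$$
Replacing $x$ by $gx$ replaces $(\omega,a,h)$ by $(g\omega,ga,gh)$, so $H$ is invariant.

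By (3), $\kappa_{a^{-1}t}$ is the image of $\kappa_t$ under $h\mapsto a^{-1}h$. Hence
$$
\int R(a^{-1}x)\,\kappa_s(da)=H(x).
$$
Likewise, $\kappa_{h^{-1}s}$ is the image of $\kappa_s$ under $a\mapsto g=h^{-1}a$, and then $g^{-1}h^{-1}\omega=a^{-1}\omega$ and $g^{-1}=a^{-1}h$. By (3) and (4), $\Delta^*(h^{-1}s)=\Delta^*(s)/\Delta^*(t)$ for $\kappa_t$-almost every $h$. Hence
$$
\int L(h^{-1}x)\,\kappa_t(dh)=\frac{\Delta^*(s)}{\Delta^*(t)}\,H(x).
$$
Now (9) gives
$$
N[R]=M[w(s)H],\qquad N'[L]=M'\Big[w(t)\,\frac{\Delta^*(s)}{\Delta^*(t)}\,H\Big].
$$
The ratio $\Delta^*(s)/\Delta^*(t)$ is invariant and $\bar w=\Delta^*$. So both integrands have orbit integral $\Delta^*(s)H$. Since $M=M'$, Lemma 5 gives (T).

**(b)$\Rightarrow$(c)** is immediate.

**(c)$\Rightarrow$(a).** Let $F$ be a function on $X$. By (1) and (4),
$$
\bar F(a^{-1}x)=\bar F(x)/\Delta^*(s)\qquad\text{for $\kappa_s$-almost every }a. \tag{10}
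$$
Since $c=w/\Delta^*$, equation (9) and Lemma 5 give $N[\bar F]=M[c(s)\bar F]=M[F]$. In the same way, $N'[\bar F]=M'[F]$.

Take $f(\omega,g,b',b)=\bar F(\omega,b,gb')$, which has the form allowed in (c). By (4) and (10),
$$
R(x)=\bar F(\omega,\beta(s),t),\qquad L(x)=\bar F(\omega,s,\beta(t)).
$$
Thus $R=\bar F$ on $\{s\in O\}$ and $L=\bar F$ on $\{t\in O\}$. So (T) reads $N'[\bar F]=N[\bar F]$, that is, $M'[F]=M[F]$. ∎

## 6. Proof of Theorem 3

Apply Theorem 2 with both pairs equal to $(\nu,Q)$ and with $\gamma(\omega,s,\cdot)=\delta(\omega,s,\cdot)=\xi(\omega,\cdot)$. Condition (c) is then (5). So (5) is equivalent to the symmetry
$$
\iint F(\omega,s,t)\,\xi(\omega,dt)\,C(d\omega,ds)=\iint F(\omega,t,s)\,\xi(\omega,dt)\,C(d\omega,ds)
\quad\text{for all }F. \tag{11}
$$
Write $\mathbb P\otimes\xi$ for the measure $\xi(\omega,ds)\,\mathbb P(d\omega)$.

**Necessity.** Suppose that $C=\mathbb P\otimes\xi$. Then (11) is Tonelli's theorem for $\xi(\omega,\cdot)$, and $C$ gives no mass to $\{\xi=0\}\times S$. Also, $C$ is finite on $(A\cap\{\xi(B_i)\le n\})\times B_i$ whenever $\mathbb P(A)<\infty$, so it is $\sigma$-finite.

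**Sufficiency.** The function $\sum_i2^{-i}\mathbf 1_{B_i}(s)/(1+\xi(\omega,B_i))$ is positive and $\xi(\omega,\cdot)$-integrable. Normalize it on $\{\xi\ne0\}$ and replace it by zero on $\{\xi=0\}$. The resulting function $p$ satisfies
$$
\int p(\omega,s)\,\xi(\omega,ds)=\mathbf 1\{\xi(\omega,\cdot)\ne0\}.
$$
Define a measure on $\Omega$, carried by $\{\xi\neq0\}$, by
$$
\mathbb P[\varphi]=\int\varphi(\omega)\,p(\omega,s)\,C(d\omega,ds).
$$
Take $F(\omega,s,t)=p(\omega,s)\psi(\omega,t)$ in (11). Since $C$ gives no mass to $\{\xi=0\}\times S$, we get $(\mathbb P\otimes\xi)[\psi]=C[\psi]$. Hence $\mathbb P\otimes\xi=C$.

Choose $\psi>0$ with $C[\psi]<\infty$. Then $\int\psi(\omega,s)\,\xi(\omega,ds)$ is $\mathbb P$-integrable and $\mathbb P$-almost everywhere positive. So $\mathbb P$ is $\sigma$-finite.

Finally, $g\mathbb P$ is also carried by the invariant set $\{\xi\ne0\}$, and invariance of $\xi$ and $C$ gives $(g\mathbb P)\otimes\xi=gC=C$. Integrating $\varphi(\omega)p(\omega,s)$ against both sides yields $(g\mathbb P)[\varphi]=\mathbb P[\varphi]$. So $\mathbb P$ is invariant. ∎

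## References

[ABC] N. Avraham-Re'em, M. Björklund and R. Cullman, *Locally integrable cross sections and their intersection covolume*, arXiv:2509.20836.

[AP] N. Avraham-Re'em and G. Peterzil, *The Hopf decomposition of locally compact group actions*, arXiv:2406.17137.

[BLPS] I. Benjamini, R. Lyons, Y. Peres and O. Schramm, *Group-invariant percolation on graphs*, Geom. Funct. Anal. 9 (1999).

[BS] I. Benjamini and O. Schramm, *Percolation in the hyperbolic plane*, J. Amer. Math. Soc. 14 (2001).

[Bo] N. Bourbaki, *Intégration*, Chapitres 7 et 8, Hermann, 1963.

[Fü] H. Führ, *Generalized Calderón conditions and regular orbit spaces*, arXiv:0903.0463.

[Ge] D. Gentner, *Palm Theory, Mass Transports and Ergodic Theory for Group-Stationary Processes*, KIT Scientific Publishing, 2011.

[GL] D. Gentner and G. Last, *Palm pairs and the general mass-transport principle*, Math. Z. 267 (2011); arXiv:0902.0068. Numbering refers to the arXiv version.

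[Hä] O. Häggström, *Infinite clusters in dependent automorphism invariant percolation on trees*, Ann. Probab. 25 (1997).

[K07] O. Kallenberg, *Invariant measures and disintegrations with applications to Palm and related kernels*, Probab. Theory Related Fields 139 (2007).

[K11] O. Kallenberg, *Invariant Palm and related disintegrations via skew factorization*, Probab. Theory Related Fields 149 (2011).

[K17] O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Kh] A. Khezeli, *Unimodular random measured metric spaces and Palm theory on them*, arXiv:2304.02863.

[La] G. Last, *Stationary random measures on homogeneous spaces*, J. Theoret. Probab. 23 (2010).

[LT] G. Last and H. Thorisson, *Invariant transports of stationary random measures and mass-stationarity*, Ann. Probab. 37 (2009).

[Me] J. Mecke, *Stationäre zufällige Maße auf lokalkompakten Abelschen Gruppen*, Z. Wahrsch. Verw. Gebiete 9 (1967).

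[Ne] J. Neveu, *Processus ponctuels*, in Lecture Notes in Mathematics 598, Springer, 1977.

[RZ] W. Rother and M. Zähle, *Palm distributions in homogeneous spaces*, Math. Nachr. 149 (1990).

[Va] V. S. Varadarajan, *Groups of automorphisms of Borel spaces*, Trans. Amer. Math. Soc. 109 (1963).
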